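\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\OOmega}{\mathbf{\Omega}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
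\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A quantum Giambelli formula for flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivariant quantum Giambelli formula to the quantum cohomology of the total space of a flag bundle, where all rational curves are counted, not only those in the fibers. The base is any smooth projective variety and the fiber is any $G/P$. We give a necessary and sufficient condition for the formula and the accompanying relations to hold without change. Every split Fano flag bundle satisfies it. When the anticanonical class is only nef, we compute the correction in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Giambelli formula writes the class of a Schubert variety as a polynomial in standard generators of a cohomology ring. In ordinary cohomology such formulas hold in families. If $E$ is a vector bundle on $Y$ with a complete flag of subbundles, the Schubert loci in the flag bundle of $E$ are represented by double Schubert polynomials \cite{fulton}. This is equivalent to the formula in equivariant cohomology, because cup products are compatible with pullback from the classifying space. Quantum products are not. Equivariant quantum cohomology accounts only for the curves in the fibers of a flag bundle \cite{as,gk}, while the quantum cohomology of the total space also counts curves that project onto curves in $Y$.

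The equivariant problem in type A was solved by Anderson and Chen \cite{ac} and by Lam and Shimozono \cite{ls}. Extending \cite{fgp}, they showed that quantum double Schubert polynomials represent the Schubert classes of every partial flag variety. There are analogues for maximal isotropic Grassmannians \cite{imn} and for quantum $K$-theory \cite{mns,ahmox}. For total spaces, one has presentations for certain Fano projective bundles \cite{qr}, and mirror theorems for toric bundles \cite{brown}, projective bundles \cite{ik}, and flag bundles of type A, split \cite{oh} or not \cite{ck}. A mirror theorem determines the quantum product through a Birkhoff factorization, but does not by itself say which polynomial represents a Schubert locus.

Here we find exactly when equivariant quantum Schubert calculus remains valid in the small quantum cohomology of the total space. We state the answer first for complete flags.

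Let $Y$ be a smooth connected complex projective variety, and let $E_1\subset\cdots\subset E_n=E$ be a complete flag of vector bundles on $Y$. Let $X=Fl(E)$ be the flag bundle, with universal quotients $E=\Qq_n\to\cdots\to\Qq_1$. For $w\in S_n$, let $\OOmega_w\subseteq X$ be the locus where each map $E_j\to\Qq_p$ has rank at most $\#\{i\le p\mid w(i)\le j\}$. Put
\[
 x_i=c_1(\ker(\Qq_i\to\Qq_{i-1})),\qquad t_i=c_1(E_i/E_{i-1}),
\]
and let $q_i$ be the Novikov variable of a line in a fiber along which only $\Qq_i$ varies. Define $P_l(y)=\sum_k e^q_k(l)\,y^{l-k}$ by $P_{-1}=0$, $P_0=1$, and $P_l=(x_l+y)P_{l-1}+q_{l-1}P_{l-2}$. The quantum double Schubert polynomials $\Sch^q_w(x,t)$ of \cite{kima} are obtained from $\Sch^q_{w_\circ}=\prod_{i<n}P_i(-t_{n-i})$ by divided differences in $t$: one has $\Sch^q_{s_iw}=-\partial^t_i\Sch^q_w$ when $s_iw<w$.

For a nonzero effective curve class $\beta$ on $Y$, put $a_i=t_i\cdot\beta$ and
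\begin{equation}\label{e:typeA}
\begin{gathered}
 m(\beta)=\sum_{i<j}|a_i-a_j|,\\
 r(\beta)=\#\{i<j\mid a_i<a_j\},\qquad c(\beta)=\#\{i<j\mid a_i\ne a_j\}.
\end{gathered}
\end{equation}
Let $\nu(\beta)$ be the least $k\ge2$ such that $\ev_*(\psi^{k-2}\cap[\Mbar_{0,1}(Y,\beta)]^{\mathrm{vir}})$ is nonzero, with $\nu(\beta)=\infty$ if there is none. For dimension reasons, $\nu(\beta)\ge-K_Y\cdot\beta$. We call $\beta$ \emph{obstructing} if
\begin{equation}\label{e:obstruct}
 \nu(\beta)\le m(\beta)-\min\{r(\beta),\,c(\beta)-1\}.
\end{equation}

\begin{theorem}\label{t:main}
The identities
\begin{equation}\label{e:giambelli}
 [\OOmega_w]=\Sch^q_w(x,t)\quad(w\in S_n),\qquad e^q_k(n)=e_k(t)\quad(1\le k\le n)
\end{equation}
all hold in $QH^*(X)$ if and only if no curve class on $Y$ is obstructing. In particular they hold if $-K_Y\cdot C>m(C)$ for every rational curve $C\subseteq Y$, and hence whenever the flag bundle of $\bigoplus E_i/E_{i-1}$ is Fano.
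\end{theorem}

Every product in \eqref{e:giambelli}, including products of the $t_i$, is the quantum product of $X$. The individual monomials do in general receive contributions from curves outside the fibers; the theorem says that these cancel.

The result is not special to type A. Let $G$ be a connected reductive group with maximal torus and Borel subgroup $T\subseteq B$, and let $F=G/P$. Let $\Ee$ be a principal $B$-bundle on $Y$, and put $X=\Ee\times^BF$. We say $X$ is \emph{split} if $\Ee$ comes from a $T$-bundle. A $T$-fixed point $w\in F$ determines a Schubert variety $\Omega_w=\overline{Bw}$, its equivariant class $\sigma_w$, and a Schubert locus $\OOmega_w=\Ee\times^B\Omega_w$. A character $\chi$ of $T$ determines a line bundle $L_\chi$ on $Y$.

A curve class $\beta$ on $Y$ defines a cocharacter of $T$ by $\pair\chi\beta=c_1(L_\chi)\cdot\beta$. Let $F_\beta\subseteq F$ be the component of its fixed locus along which all normal weights are negative. Write these weights as $-k_1,\ldots,-k_c$, and set
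\begin{equation}\label{e:general}
 m(\beta)=\sum k_i,\qquad r(\beta)=\min_{w\in F_\beta}\dim\Omega_w,\qquad c(\beta)=\codim F_\beta .
\end{equation}
Obstructing classes are again defined by \eqref{e:obstruct}. Let $\beta_-$ be the lift of $\beta$ to the section of the split bundle given by a fixed point of $F_\beta$ (see \S\ref{ss:bundles}). Let $\bb$ be the closed ideal generated by the Novikov monomials $q^{\beta_-}$ with $\beta$ obstructing.

\begin{theorem}\label{t:general}
Consider the assignments
\[
 q^d\mapsto q^d,\qquad \chi\mapsto c_1(L_\chi),\qquad \sigma_w\mapsto[\OOmega_w],
\]
where $d$ runs over curve classes of the fiber.
\begin{enumerate}
\item They always define a ring homomorphism $QH_T^*(F)\to QH^*(X)/\bb$.
\item They define a ring homomorphism $QH_T^*(F)\to QH^*(X)$ if and only if no class is obstructing.
\end{enumerate}
If $X$ is split, the same holds for $QH_T^*(X)$, with $T$ acting on the fibers.
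\end{theorem}

Thus, in the absence of obstructing classes, Schubert loci multiply by the equivariant quantum Littlewood--Richardson coefficients, and any Giambelli formula for $F$ is valid on $X$. Over a point, the equivariant form of Theorem~\ref{t:main} and its version for partial flags (Corollary~\ref{c:partial}) are the main theorem of \cite{ac}. We use that theorem for the fiber and do not reprove it.

On the boundary of the Fano range, the formula changes only by a scalar factor.

\begin{theorem}\label{t:nef}
Suppose that $-K_Y\cdot\beta\ge m(\beta)$ for all effective $\beta$, as happens when $X$ is split and $-K_X$ is nef. Set
\[
 g_w=1+\sum_\beta(-1)^{m(\beta)}\,k_1!\cdots k_c!\;\langle\psi^{m(\beta)-2}\,\pt\rangle^Y_\beta\;q^{\beta_-},
\]
the sum over effective $\beta$ with $-K_Y\cdot\beta=m(\beta)\ge2$ and $\Omega_w\subseteq F_\beta$. If no $F_\beta$ is a divisor, then $q^d\mapsto q^d$, $\chi\mapsto c_1(L_\chi)$, $\sigma_w\mapsto g_w[\OOmega_w]$ is a ring homomorphism $QH^*_T(F)\to QH^*(X)$. In particular, for complete flags with $n\ge3$,
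\[
 \Sch^q_w(x,t)=g_w\,[\OOmega_w].
\]
\end{theorem}

When some $F_\beta$ is a divisor, an explicit change of variables is needed as well (Remark~\ref{r:divisor}). Table~\ref{table} gives examples with $n=3$.

\begin{table}[h]
\[
\begin{array}{|c|c|c|l|}\hline
Y&(a_1,a_2,a_3)&\text{Fano}&\text{factors }g_w\ne1\\ \hline\hline
\PP^2&(1,0,0)&\text{yes}&\text{none}\\ \hline
\PP^1&(0,0,1)&\text{no}&\text{none}\\ \hline
\PP^1&(1,0,0)&\text{no}&g_{231}=g_{321}=(1-Q)^{-1}\\ \hline
\PP^3&(1,0,-1)&\text{no}&g_{321}=(1-4Q)^{-1/2}\\ \hline
\PP^3&(2,0,0)&\text{no}&g_{231}=g_{321}=\sum_d\binom{2d}{d}^2Q^d\\ \hline
\end{array}
\]
\caption{Flag bundles with $E_i/E_{i-1}=\OO(a_i)$. Here $Q=q^{\beta_-}$ for $\beta$ the class of a line.\label{table}}
\end{table}

The proofs begin with a series built from the $J$-function of $Y$ and the shift operators of $F$, which lies on Givental's cone for $X$ (\S\ref{s:mirror}). In type A this is a form of Oh's theorem \cite{oh}. Its proof follows the method of Givental and Brown \cite{brown}, and its shape is suggested by Iritani's Fourier transform \cite{iritani-fourier}. The new ingredients are in \S\ref{s:shift}. Proposition~\ref{p:leading} finds the exact growth of a shift operator in the Schubert basis, which produces the numbers in \eqref{e:obstruct}. Lemma~\ref{l:rigid}, an application of the hard Lefschetz theorem, shows that the contribution of a minimal obstructing class cannot cancel.

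\section{Background and notation}\label{s:back}

Cohomology has rational coefficients and is taken in even degrees, with $H^{2j}$ having degree $j$. Curve classes are taken modulo torsion. We write $\Lambda=H_T^*(\pt)$, and $K$ for its fraction field.

\subsection{Flag varieties}\label{ss:flags}

The letters $u,v,w$ denote $T$-fixed points of $F$, and $\ell(w)=\codim\Omega_w$. The set $R(w)$ of weights of $T_wF$ consists of roots, no two of them proportional. Those which are roots of $B$ are tangent to $\Omega_w$; let $R^\perp(w)$ be the set of the others. The classes $\sigma_w$ form a $\Lambda$-basis of $H_T^*F$, and
\begin{equation}\label{e:triangular}
 \sigma_w|_w=\prod_{\chi\in R^\perp(w)}\chi,\qquad \sigma_w|_u=0\ \text{ if }u\ne w\text{ and }\ell(u)\le\ell(w).
\end{equation}
The invariant curves through $u$ correspond to the weights $\chi\in R(u)$. The curve for $\chi$ joins $u$ to $s_\chi u$, and we write $d(u,\chi)$ for its class. Every $\sigma\in H_T^*F$ satisfies $\sigma|_u\equiv\sigma|_{s_\chi u}$ modulo $\chi$. If $D\in H_T^2F$ is ample, the weights $D|_u$ are distinct.

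Put $|d|=c_1(F)\cdot d$. We need only the shape of the equivariant quantum Chevalley formula \cite[Theorem~6.4]{mihalcea}. For $D\in H_T^2F$,
\begin{equation}\label{e:chevalley}
 D\star\sigma_w=D|_w\,\sigma_w+\sum_{v,d}b^{v,d}_{D,w}\,q^d\sigma_v,
\end{equation}
where $b^{v,d}_{D,w}\in\QQ$, and the sum is over effective $d$ and $v$ with $\ell(v)+|d|=\ell(w)+1$.

\subsection{Flag bundles}\label{ss:bundles}

Conjugation by a regular dominant cocharacter deforms the identity of $B$ to the projection $B\to T$. It therefore gives a $B$-bundle on $Y\times\mathbb{A}^1$ which is $\Ee$ over $1$ and is split over $0$. The Schubert loci and the line bundles $L_\chi$ extend over this family, and Gromov--Witten invariants are constant in it. We use the family to identify the cohomology and curve classes of the two flag bundles, and we use the Novikov ring of the split one for both. \emph{From now on $X$ is split}, and $\Ee$ is a $T$-bundle.

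The torus acts on the fibers of $\pi\colon X\to Y$. The fixed components are sections $Y_u$, with normal bundles $\bigoplus_{\chi\in R(u)}L_\chi$. There is a ring homomorphism $H_T^*F\to H_T^*X$, written $\sigma\mapsto\hat\sigma$, with
\[
 \hat\chi=\chi+c_1(L_\chi),\qquad \hat\sigma_w=[\OOmega_w],\qquad \hat\sigma|_{Y_u}=\widehat{\sigma|_u}.
\]
The classes $\hat\sigma_w$ are a basis of $H_T^*X$ over $H_T^*Y$. Since $c_1(L_\chi)$ is nilpotent, the homomorphism extends to coefficients in $K(z)$, with $z$ a variable. We abbreviate restriction to $Y_u$ by $|_u$.

For $\beta\in H_2Y$, let $\beta_u\in H_2X$ be its lift to $Y_u$, so that $\hat D\cdot\beta_u=\pair{D|_u}\beta$ for $D\in H^2_TF$. For $\gamma\in H_2X$, put $|\gamma|=c_1(T_{X/Y})\cdot\gamma$. The sections $Y_u$ and $Y_{s_\chi u}$ lie in a $\PP^1$-bundle, with normal bundles $L_\chi$ and $L_\chi^{-1}$ there. Hence
\[
 \beta_u-\beta_{s_\chi u}=\pair\chi\beta\,d(u,\chi).
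\]
A fixed point $u$ lies in $F_\beta$ exactly when $\pair\chi\beta\le0$ for all $\chi\in R(u)$. The component $F_\beta$ is a flag variety of a Levi subgroup, so its fixed points are connected by invariant curves. It follows that all $u\in F_\beta$ give the same class $\beta_u=\beta_-$. From any other $u$ one reaches $F_\beta$ along curves with $\pair\chi\beta>0$, so $\beta_u-\beta_-$ is a nonzero effective fiber class. In particular,
\begin{equation}\label{e:m}
 m(\beta)=-|\beta_-|=\max_u(-|\beta_u|),\qquad -K_X\cdot\beta_-=-K_Y\cdot\beta-m(\beta).
\end{equation}

\subsection{Quantum cohomology}\label{ss:qh}

We work with formal series in Novikov variables and auxiliary parameters, and write $\mm$ for the ideal they generate. Conditions such as ``polynomial in $z$'' apply to each coefficient of a series. The notation $O(z^k)$ refers to expansion at $z=\infty$.

For a smooth projective $T$-variety $Z$ and a class $\tau\equiv0\pmod\mm$, let $\star_\tau$ be the big equivariant quantum product, so $\star=\star_0$. With dual bases $\phi_i$ and $\phi^i$, set
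\[
 M^Z_\tau(\xi)=\xi+\sum_{(p,\gamma)\ne(0,0)}\sum_i\frac{q^\gamma}{p!}\Big\langle\xi,\tau,\ldots,\tau,\frac{\phi_i}{z-\psi}\Big\rangle_{0,p+2,\gamma}\phi^i .
\]
This operator is $\mathrm{id}+O(z^{-1})$, and $M_\tau(1)=1+\tau/z+O(z^{-2})$. Let $\partial$ be the derivative in a parameter. For a divisor class $D$, let $\partial_Dq^\gamma=(D\cdot\gamma)q^\gamma$. The quantum differential equation and the divisor equation say that
\begin{align}
 z\partial\,M_\tau(\xi)&=M_\tau(\partial\tau\star_\tau\xi+z\partial\xi),\label{e:qde}\\
 (D+z\partial_D)M_\tau(\xi)&=M_\tau((D+\partial_D\tau)\star_\tau\xi+z\partial_D\xi).\label{e:div}
\end{align}
For $D\in H_T^2F$ we write $\partial_D$ for $\partial_{\hat D}$. We let $\nabla_D$ denote $D+z\partial_D$ on series with values in the cohomology of $F$, and $\hat D+z\partial_D$ on those with values in the cohomology of $X$.

The Novikov variables of $Y$ are written $Q^\beta$, and $M^Y_0(1)=\sum Q^\beta J_\beta$. Thus $J_0=1$, and for $\beta\ne0$,
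\begin{equation}\label{e:J}
 J_\beta=\sum_{k\ge2}z^{-k}\,\ev_*(\psi^{k-2}\cap[\Mbar_{0,1}(Y,\beta)]^{\mathrm{vir}}).
\end{equation}
The coefficient of $z^{-k}$ has degree $k+K_Y\cdot\beta$, and the leading power is $z^{-\nu(\beta)}$.

\subsection{Givental's cone}\label{ss:cone}

Over the field $K$, let $\Ll_Z$ be the set of series
\begin{equation}\label{e:cone}
 f=1+\frac{\mathbf t(z)}z+\frac1z\sum_{p,\gamma,i}\frac{q^\gamma}{p!}\Big\langle\mathbf t(-\psi),\ldots,\mathbf t(-\psi),\frac{\phi_i}{z-\psi}\Big\rangle_{0,p+1,\gamma}\phi^i,
\end{equation}
where $\mathbf t\equiv0\pmod\mm$ is polynomial in $z$. This is Givental's cone, up to a factor $z$ and the sign of $z$. It is also the set of series $M_\tau(\upsilon)$, where $\tau\equiv0$ and $\upsilon\equiv1\pmod\mm$, and $\upsilon$ is polynomial in $z$; see \cite{givental} and \cite[Appendix~B]{ccit}.

All of this applies to the theory of $Y$ twisted by the inverse equivariant Euler class of $\bigoplus_{\chi\in R(u)}L_\chi$ \cite{cg}. We write $\Ll_u$ for its cone. Here the $\psi$ classes are nilpotent, and we allow $\mathbf t$ and $\upsilon$ to be power series in $z$. Put
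\[
 \Delta_{u,\beta}=\prod_{\chi\in R(u)}\frac{\prod_{j\le0}(\chi+jz)}{\prod_{j\le\pair\chi\beta}(\chi+jz)} .
\]
For this twist, \cite[Theorem~4.6]{ccit} states that
\begin{equation}\label{e:ccit}
 \sum_\beta Q^\beta J_\beta\,\hat\Delta_{u,\beta}\in\Ll_u,
\end{equation}
where the left side is expanded at $z=0$.

\section{Shift operators}\label{s:shift}

\subsection{Definitions}

For $\beta\in H_2Y$, define an operator $\Ss_\beta$ on series with coefficients in $H_T^*F\otimes_\Lambda K(z)$ by
\[
 (\Ss_\beta f)|_u=q^{\beta_u}\,\Delta_{u,\beta}\;f|_u(t+z\beta,z).
\]
The argument $t+z\beta$ means that each character $\chi$ is replaced by $\chi+\pair\chi\beta z$. From the definition and the equality $\hat D\cdot\beta_u=\pair{D|_u}\beta$, we get
\begin{equation}\label{e:commute}
 \Ss_\beta\Ss_{\beta'}=\Ss_{\beta+\beta'},\qquad \Ss_\beta\nabla_D=\nabla_D\Ss_\beta .
\end{equation}
Let $s=\sum s_w\sigma_w$, with formal parameters $s_w$. In the notation $[\![q]\!]$, the variables $q$ will be the Novikov variables of $F$. The following is due to Braverman, Maulik, and Okounkov \cite{bmo}, and in this form to Iritani.

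\begin{theorem}[{\cite[Theorem~3.14]{iritani}}]\label{t:shift}
For $\sigma\in H_T^*(F)[z]$, there is an element $\Sh_\beta\sigma$ of $q^{\beta_-}H_T^*(F)[z][\![q,s]\!]$ such that $\Ss_\beta M^F_s(\sigma)=M^F_s(\Sh_\beta\sigma)$.
\end{theorem}

Our operators are those attached in \cite{iritani} to the cocharacter $-\beta$, multiplied by $q^{\beta_-}$.

For the rest of this section $s=0$. Grade by $\deg z=1$ and $\deg q^\gamma=|\gamma|$. The operators $M^F_0$ and $\Ss_\beta$ preserve degrees, so $\Sh_\beta\sigma$ is a finite sum. Let $\Dd_\beta$ be the direct sum of the modules $q^\gamma H_T^*(F)[z]$ with $\pi_*\gamma=\beta$. By \eqref{e:div} and \eqref{e:commute}, the map $\Sh_\beta\colon\Dd_0\to\Dd_\beta$ is a bijection which commutes with each $D\star{}+z\partial_D$.

By \eqref{e:chevalley} and \eqref{e:div}, the series $f_w=M_0^F(\sigma_w)$ solve the system
\begin{equation}\label{e:system}
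 (\nabla_D-\nabla_{D|_w})f_w=\sum_{v,d}b^{v,d}_{D,w}\,q^df_v\qquad\text{for all }D\text{ and }w.
\end{equation}
By \eqref{e:commute}, so do the series $\Ss_\beta M_0^F(\sigma_w)$.

\subsection{Leading terms}

\begin{proposition}\label{p:leading}
Fix $\beta$, with $m$, $r$, $c$, and $k_i$ as in \eqref{e:general}, and let $f_w=\Ss_\beta M_0^F(\sigma_w)$.
\begin{enumerate}
\item Each $f_w$ is $O(z^{m-r})$. For some $w$, the coefficient of $z^{m-r}$ is a nonzero rational multiple of $q^{\beta_-}$ times the class of a fixed point.
\item $\Ss_\beta M^F_0(1)=(-z)^{m-c}\prod(k_i-1)!\;q^{\beta_-}[F_\beta]+O(z^{m-c-1})$.
\item The coefficient of $z^m$ in $f_w$ is $(-1)^m\prod k_i!\;q^{\beta_-}\sigma_w$ if $\Omega_w\subseteq F_\beta$, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f_w=\sum q^\gamma f_{w,\gamma}$. By Theorem~\ref{t:shift}, $f_{w,\gamma}$ is a Laurent series in $z^{-1}$ over $H_T^*F$. It is homogeneous of degree $\ell(w)-|\gamma|\le\dim F+m$. So there is a largest power $z^\delta$ occurring in any $f_{w,\gamma}$. The coefficient of $q^\gamma$ in \eqref{e:system} is
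\[
 \big(D-D|_w+z\,D\cdot(\gamma-\beta_w)\big)f_{w,\gamma}=\sum_{v,d}b^{v,d}_{D,w}\,f_{v,\gamma-d}.
\]
Comparing coefficients of $z^{\delta+1}$, we see that $z^\delta$ can occur in $f_{w,\gamma}$ only when $\gamma=\beta_w$. Let $h_w\in H_T^*F$ be its coefficient there. Comparing coefficients of $z^\delta$ gives
\begin{equation}\label{e:top}
 (D-D|_w)\,h_w=\sum_{\beta_v+d=\beta_w}b^{v,d}_{D,w}\,h_v.
\end{equation}
Write $v\prec w$ if $|\beta_v|<|\beta_w|$, or if $|\beta_v|=|\beta_w|$ and $\ell(v)>\ell(w)$. Only terms with $v\prec w$ occur on the right of \eqref{e:top}.

One restriction of $f_w$ can be read off from the definition:
\begin{equation}\label{e:diagonal}
 f_{w,\beta_w}|_w=\Delta_{w,\beta}\prod_{\chi\in R^\perp(w)}(\chi+\pair\chi\beta z).
\end{equation}
Up to a nonzero rational factor, its leading coefficient in $z$ is the product of the $\chi\in R(w)$ with $\pair\chi\beta<0$ and the $\chi\in R^\perp(w)$ with $\pair\chi\beta=0$. If $w\in F_\beta$, its degree in $z$ is
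\begin{equation}\label{e:degree}
 m-\#\{\chi\in R(w)\smallsetminus R^\perp(w)\mid\pair\chi\beta<0\}\ \ge\ m-\dim\Omega_w .
\end{equation}
In particular $\delta\ge m-r$.

(1) Take $w$ minimal for $\prec$ with $h_w\ne0$. Equation \eqref{e:top}, with $D$ ample, shows that $h_w|_u=0$ for all $u\ne w$. So $h_w|_w$ is nonzero, and it is divisible by every $\chi\in R(w)$. It is also the leading coefficient of \eqref{e:diagonal}. Every weight in $R(w)$ must therefore occur in the product just described. Thus $h_w$ is a rational multiple of the class of the point $w$, this point lies in $F_\beta$, and equality holds in \eqref{e:degree}. Hence $\delta=m-\dim\Omega_w\le m-r$.

(2) The statement does not involve $B$, so we may choose $B$ with all its roots nonpositive on $\beta$. Every root which is negative on $\beta$ is then a root of $B$. So $r\ge c$, and $\delta\le m-c$. The fixed point $w$ with $\sigma_w=1$ now lies in $F_\beta$. The class $f_{w,\beta_-}$ restricts to $\Delta_{u,\beta}$ at $u\in F_\beta$, and to zero at the other fixed points. Its leading term is therefore $(-z)^{m-c}\prod(k_i-1)!\,[F_\beta]$. Thus $\delta=m-c$, and we have seen that $z^\delta$ occurs in no other $f_{w,\gamma}$.

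(3) If $r>0$, the $B$-fixed point is not in $F_\beta$. Then no $\Omega_w$ lies in $F_\beta$, and the claim follows from (1). Suppose $r=0$, so $\delta=m$. Then $h_w$ has degree $j=\ell(w)-|\beta_w-\beta_-|\le\ell(w)$, with equality only for $w\in F_\beta$.

We show by induction on $\prec$ that $h_w\in\QQ\sigma_w$. By the inductive hypothesis, the right side of \eqref{e:top} is a combination of classes $\sigma_v$ with $\ell(v)=j+1$. So $h_w|_u=0$ whenever $u\ne w$ and $\ell(u)\le j$. Expand $h_w$ in the classes $\sigma_u$ with $\ell(u)\le j$. By \eqref{e:triangular}, any term of minimal length in this expansion has $u=w$. Hence $h_w\in\QQ\sigma_w$, and $h_w=0$ unless $w\in F_\beta$.

For $w\in F_\beta$, the degree \eqref{e:degree} equals $m$ exactly when $\beta$ acts trivially on the cell $Bw$, that is, when $\Omega_w\subseteq F_\beta$. In that case the leading coefficient of \eqref{e:diagonal} is $(-1)^m\prod k_i!\;\sigma_w|_w$.
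\end{proof}

\subsection{A rigidity lemma}

Let $\bar M$ be the non-equivariant specialization of $M_0^F$. The system \eqref{e:system} also specializes. On non-equivariant series whose exponents lie over $\beta$, the operator $\nabla_\chi$ is multiplication by $\pair\chi\beta z$.

\begin{lemma}\label{l:rigid}
Let $\nu\ge2$. Suppose that $y_w\in q^{\beta_-}z^{-1}H^*(F)[z][\![q]\!]$ is homogeneous of degree $\ell(w)-\nu$ for each $w$, and that the series $\bar M(y_w)$ solve \eqref{e:system}. Then all $y_w$ are zero.
\end{lemma}

\begin{proof}
Define a map $\varphi$ on $\Dd_0$ by
\[
 \varphi\big(p(t,z)\,q^d\sigma_w\big)=p(z\beta,z)\,q^d\,\bar M(y_w)\qquad\text{for }p\in\Lambda[z].
\]
It lowers degrees by $\nu$. By \eqref{e:chevalley} and \eqref{e:system}, it satisfies $\nabla_D\circ\varphi=\varphi\circ(D\star{}+z\partial_D)$. The map $\varphi\circ\Sh_\beta^{-1}$, defined on $\Dd_\beta$, has the same two properties. Taking $D=\chi$, we see that it kills $\chi\Dd_\beta$. It is therefore given by a matrix $A$ acting on $H^*F$, whose entries are Laurent series in $q$ with coefficients in $\QQ[z,z^{-1}]$.

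Both $A$ and $\bar M$ carry $D\star{}+z\partial_D$ to $D+z\partial_D$. So $A\bar M^{-1}=\sum q^dN_d$ commutes with $D+z\partial_D$, which means that
\[
 [D,N_d]+z(D\cdot d)N_d=0 .
\]
Since $\operatorname{ad}D$ is nilpotent, $N_d=0$ for $d\ne0$. Also $N_0$ commutes with cup product by every divisor.

By the hypothesis on $y_w$, the matrix $\bar M^{-1}A=\bar M^{-1}N_0\bar M$ involves no power of $z$ below $z^{-1}$. The same is then true of its constant term in $q$, which is $N_0$. As $N_0$ has degree $-\nu\le-2$, each of its coefficients in $z$ is an endomorphism of $H^*F$ of negative degree which commutes with an ample class $D$. By hard Lefschetz, $\End(H^*F)$ is an $\mathfrak{sl}_2$-module with raising operator $\operatorname{ad}D$, and this operator is injective in negative degrees. So $N_0=0$, and $\varphi=0$.
\end{proof}

\section{A mirror formula}\label{s:mirror}

Define
\begin{equation}\label{e:I}
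 I=\sum_\beta J_\beta\cdot\big(\Ss_\beta M^F_s(1)\big)^{\wedge},
\end{equation}
the sum over effective classes of $Y$. Here $(\ )^\wedge$ is the homomorphism of \S\ref{ss:bundles}.

\begin{proposition}\label{p:mirror}
We have $I=M^X_\tau(\upsilon)$, where $\tau\equiv0$ and $\upsilon\equiv1\pmod\mm$ are series with coefficients in $H_T^*X$ and $H_T^*(X)[z]$, respectively.
\end{proposition}

The proof uses two known lemmas. The first is the localization statement of Givental and Brown \cite[Theorem~2]{brown}; see \cite[Theorem~3.5]{fl} for arbitrary torus actions.

\begin{lemma}\label{l:local}
There are elements $C_{u,\chi,k}\in K$, depending only on $F$, with the following property. For every $f\in\Ll_X$ and every $u$, the series $f|_u$ is rational in $z$, with finite poles only at $0$ and at the points $-\chi/k$ for $\chi\in R(u)$ and $k\ge1$. Moreover:
\begin{itemize}
\item[(R)] the difference
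\[
 f|_u-\sum_{\chi\in R(u)}\sum_{k\ge1}\frac{q^{k\,d(u,\chi)}\,\hat C_{u,\chi,k}}{\hat\chi+kz}\;f|_{s_\chi u}(-\hat\chi/k)
\]
is a Laurent polynomial in $z$;
\item[(V)] the expansion of $f|_u$ at $z=0$ lies on $\Ll_u$, with $Q^\beta=q^{\beta_u}$.
\end{itemize}
\end{lemma}

The evaluation at $z=-\hat\chi/k$ makes sense, since no positive multiple of $\chi$ lies in $R(s_\chi u)$. Condition (R) is linear in $f$. It is preserved under multiplication by a Laurent polynomial $p(z)$ over $H_T^*Y$, because $p(z)-p(-\hat\chi/k)$ is divisible by $\hat\chi+kz$.

\begin{proof}
We recall the argument in order to identify the coefficients. Apply virtual localization \cite{gp} to \eqref{e:cone}. A fixed stable map consists of maps to the sections $Y_v$, joined by edges, which are covers of invariant curves in fibers. Since the weights at a fixed point are pairwise independent, no node on an edge can be smoothed invariantly.

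The loci contributing to $zf|_u$ have their last marked point in $Y_u$, and are of two kinds. In the first, this point lies on a component mapping into $Y_u$. Its $\psi$ class is nilpotent, so the contribution is a polynomial in $z^{-1}$.

In the second, the point is the end of a $k$-fold cover of the curve with weight $\chi$, and $\psi=-\hat\chi/k$. Such covers are parametrized by $Y$ and have $k$ automorphisms. Let $N$ be the tangent space to $\Mbar_{0,2}(F,k\,d(u,\chi))$ at the cover marked at its two ends. Since $\pi^*T_Y$ is trivial along fibers, the normal bundle to the locus of such covers in $X$ is $\Ee\times^TN$. The sum over everything that can be attached at the other end is the value of $zf|_{s_\chi u}$ at $z=-\hat\chi/k$. This proves (R) for $zf$, and hence for $f$, with $C_{u,\chi,k}=e(T_uF)/e(N)$.

Finally, the loci of the first kind add up to the correlator term of \eqref{e:cone} for the twisted theory of $Y_u$. Its input is $\mathbf t|_u$ plus the contributions of the second kind. This is (V).
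\end{proof}

The second lemma goes back to \cite{cg,givental-rec}. Consider $\Ll_u$ with $Q$, $q$, and $s$ as independent variables. Let $\nabla'_\chi=c_1(L_\chi)+z\partial_\chi$, where $\partial_\chi Q^\beta=\pair\chi\beta Q^\beta$.

\begin{lemma}\label{l:flow}
Let $\Phi$ be a power series in $z$ and the operators $\nabla'_\chi$, with coefficients in the maximal ideal of $K[\![q,s]\!]$. Then $e^{\Phi/z}$ preserves $\Ll_u$.
\end{lemma}

\begin{proof}
Let $f=M_\tau(\upsilon)\in\Ll_u$. By \eqref{e:div}, conjugation by $M_\tau$ turns $\nabla'_\chi$ into $(c_1(L_\chi)+\partial_\chi\tau)\star_\tau{}+z\partial_\chi$. This operator is topologically nilpotent for the ideal $(\mm,z)$. So $\Phi f=M_\tau(\Psi(\tau,\upsilon))$, where $\Psi$ has no negative powers of $z$. Let $\tau$ and $\upsilon$ evolve in a time variable $\varepsilon$ according to
\[
 \dot\tau\star_\tau\upsilon+z\dot\upsilon=\Psi(\tau,\upsilon).
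\]
As $\upsilon|_{z=0}$ is a unit, the constant term in $z$ determines $\dot\tau$, and the other terms determine $\dot\upsilon$. Since $\Phi$ vanishes at $q=s=0$, the equation can be solved order by order in $q$ and $s$, with coefficients polynomial in $\varepsilon$. By \eqref{e:qde}, the resulting path $f_\varepsilon$ in $\Ll_u$ satisfies $z\dot f_\varepsilon=\Phi f_\varepsilon$. Thus $f_1=e^{\Phi/z}f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mirror}]
We first check that $I$ satisfies (R) and (V). Lemma~\ref{l:local}, with a point as base, applies to $M^F_s(1)$. By linearity, (R) holds for $M^F_s(\sigma_v)=z\partial_{s_v}M^F_s(1)$. Hence it holds on $X$ for $M^F_s(\sigma_v)^\wedge$. By Theorem~\ref{t:shift}, $I$ is a combination of these series, with coefficients that are Laurent polynomials in $z$ over $H_T^*Y$. So $I$ satisfies (R).

For a point, $M_\tau=e^{\tau/z}$. So (V) for $F$ says that $M^F_s(1)|_u=e^{\Phi_u(t,z)/z}$, where $\Phi_u$ is a power series in $z$, $q$, and $s$ over $K$ which vanishes at $q=s=0$. Therefore, as series at $z=0$,
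\[
 I|_u=\sum_\beta Q^\beta J_\beta\hat\Delta_{u,\beta}\,e^{\Phi_u(\hat t+z\beta,z)/z}
 =e^{\Phi_u(t+\nabla',z)/z}\sum_\beta Q^\beta J_\beta\hat\Delta_{u,\beta}.
\]
Here $\Phi_u(t+\nabla',z)$ is defined by Taylor expansion, and we put $Q^\beta=q^{\beta_u}$ at the end. By \eqref{e:ccit} and Lemma~\ref{l:flow}, $I$ satisfies (V).

Now choose $\mathbf t$ in \eqref{e:cone} so that the corresponding $f\in\Ll_X$ has $I-f=O(z^{-2})$. Suppose $I\ne f$. Order the monomials in the Novikov variables and parameters by a positive grading, and let $\eta$ be a nonzero coefficient of $I-f$ of lowest order. By (R), each $\eta|_u$ is a Laurent polynomial in $z$. On $\Ll_u$, the part of a coefficient with powers $z^{\le-2}$ is determined by the coefficients of lower order, as one sees from \eqref{e:cone}. So (V) shows that $\eta|_u$ has no such part. Since $\eta=O(z^{-2})$, it is zero, a contradiction.

Thus $I=M_\tau(\upsilon)$ over $K$. By Theorem~\ref{t:shift}, the expansion of $I$ at $z=\infty$ has coefficients in $H_T^*X$. In each order, the part of $M_\tau(\upsilon)$ with powers $z^{\ge-1}$ is the coefficient of $\upsilon+\tau/z$, plus an expression without denominators in coefficients of lower order. By induction, $\tau$ and $\upsilon$ have no denominators.
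\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We begin with a statement that needs no hypothesis on $Y$ or $\Ee$, but involves the deformed product $\star_\tau$. With $\tau$ as in Proposition~\ref{p:mirror}, put
\[
 \kappa(q^d)=q^d,\qquad\kappa(\chi)=\hat\chi+\partial_\chi\tau,\qquad\kappa(\sigma_w)=\partial_{s_w}\tau .
\]

\begin{proposition}\label{p:kappa}
At $s=0$, these formulas define a ring homomorphism from $QH_T^*(F)$ to the equivariant quantum cohomology of $X$ with the product $\star_\tau$.
\end{proposition}

\begin{proof}
Write $\sigma_u\star_s\sigma_v=\sum c^w_{uv}(t,q,s)\,\sigma_w$. By \eqref{e:qde},
\[
 z\partial_{s_u}z\partial_{s_v}M^F_s(1)=\sum_wc^w_{uv}(t,q,s)\,z\partial_{s_w}M^F_s(1).
\]
In the term of \eqref{e:I} indexed by $\beta$, a coefficient $\chi$ becomes $\hat\chi+\pair\chi\beta z$. This is how $\nabla_\chi$ acts on that term. Hence
\[
 z\partial_{s_u}z\partial_{s_v}I=\sum_wc^w_{uv}(\nabla_t,q,s)\,z\partial_{s_w}I .
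\]
Also $z\partial_{s_w}I=I$ when $\sigma_w=1$. Apply $M_\tau^{-1}$ to these equations and set $z=0$. By \eqref{e:qde} and \eqref{e:div}, the operators $z\partial_{s_w}$ and $\nabla_\chi$ become $\star_\tau$-multiplication by $\kappa(\sigma_w)$ and $\kappa(\chi)$. The series $I$ becomes the unit $\upsilon|_{z=0}$. Cancelling this unit and setting $s=0$ proves the claim.
\end{proof}

From now on we set $s=0$ after differentiating. Put
\[
 I_w=z\partial_{s_w}I=\sum_\beta J_\beta\cdot\big(\Ss_\beta M^F_0(\sigma_w)\big)^\wedge .
\]
By \eqref{e:qde}, $I_w=M_\tau(\upsilon_w)$, where $\upsilon_w$ is polynomial in $z$ and
\begin{equation}\label{e:upsilon}
 \upsilon_w|_{z=0}=\kappa(\sigma_w)\star_\tau\upsilon|_{z=0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We prove (1) equivariantly, and the ``only if'' part of (2) non-equivariantly. Together these give all the assertions.

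Suppose $\beta\ne0$ is not obstructing. Then $\nu(\beta)\ge m-r+1$ and $\nu(\beta)\ge m-c+2$. By Proposition~\ref{p:leading}, it contributes $O(z^{-1})$ to $I_w$ and $O(z^{-2})$ to $I$. The contribution of an obstructing class is divisible by $q^{\beta_-}$. Therefore, modulo $\bb$,
\[
 I\equiv1+O(z^{-2}),\qquad I_w\equiv\hat\sigma_w+O(z^{-1}).
\]
Since $M_\tau^{-1}=\mathrm{id}+O(z^{-1})$, the polynomials $\upsilon$ and $\upsilon_w$ are congruent to $1$ and $\hat\sigma_w$. Then $I\equiv M_\tau(1)$, which gives $\tau\equiv0$. So $\kappa(\chi)\equiv\hat\chi$, and $\kappa(\sigma_w)\equiv\hat\sigma_w$ by \eqref{e:upsilon}. Part (1) now follows from Proposition~\ref{p:kappa}.

For the converse, set the equivariant parameters of $X$ to zero. Assume that the homomorphism exists, and that some class is obstructing. Choose an obstructing class $\beta$ of least degree with respect to an ample divisor on $Y$, and put $\nu=\nu(\beta)$. For a series on $X$, a subscript $\beta$ will denote the sum of its terms $q^\gamma$ with $\pi_*\gamma=\beta$.

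\smallskip\noindent\emph{Step 1: the discrepancy.}
The homomorphism sends each $D\in H_T^2F$ to $\hat D$, so it carries \eqref{e:chevalley} to
\begin{equation}\label{e:chevX}
 (\hat D-\widehat{D|_w})\star\hat\sigma_w=\sum_{v,d}b^{v,d}_{D,w}\,q^d\hat\sigma_v .
\end{equation}
This is the only consequence of the assumption that we will use. By \eqref{e:div}, it says that the series $M^X_0(\hat\sigma_w)$ solve \eqref{e:system}. The series $I_w$ solve it too, and hence so do
\[
 \eta_w=\big(I_w-M^X_0(\hat\sigma_w)\big)_\beta .
\]
Note that $\eta_w$ and $(I_w)_\beta$ have the same coefficients of $z^k$ for $k\ge0$. When $\sigma_w=1$, this also holds for $k=-1$.

Let $M'$ and $\star'$ be the parts of $M_0^X$ and $\star$ that come from fiber classes. Stable maps of a fiber class $d$ form the smooth stack $\Ee\times^T\Mbar_{0,p}(F,d)$, of the expected dimension. So $M'$ and $\star'$ are $H^*Y$-linear, and $M'(\hat\sigma)=M^F_0(\sigma)^\wedge$. We showed above that $\tau$ and $\upsilon_w-\hat\sigma_w$ vanish modulo $\bb$. Every monomial in $\bb$ has degree on $Y$ at least that of $\beta$. Hence only terms of first order in these quantities contribute to $\eta_w$, and \eqref{e:qde} gives
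\[
 \eta_w=M'(y_w),\qquad y_w=z^{-1}\,\tau_\beta\star'\hat\sigma_w+(\upsilon_w)_\beta .
\]

\smallskip\noindent\emph{Step 2: reduction to the fiber.}
Let $\alpha\ne0$ be the coefficient of $z^{-\nu}$ in $J_\beta$. It has degree $j=\nu+K_Y\cdot\beta$, and the other coefficients have larger degree. Let $\mathfrak a\subseteq H^*X$ be the ideal generated by the classes on $Y$ of degree at least $j$. The series $(I_w)_\beta$ has coefficients in $\mathfrak a$, and its exponents are of the form $\beta_-+d$ with $d$ effective.

The series $y_w$ has the same two properties. Indeed, when $\sigma_w=1$, it is recovered from the coefficients of $z^{\ge-1}$ in $M'(y_w)$ by induction on the fiber degree, and $M'$ preserves $\mathfrak a$. This proves the claim for $\tau_\beta$. For general $w$, the polynomial $(\upsilon_w)_\beta$ is recovered in the same way from the coefficients of $z^{\ge0}$.

Choose a linear form $\lambda$ on $H^*Y$, supported in degree $j$, with $\lambda(\alpha)=1$. Define $\theta\colon\mathfrak a\to H^*F$ by $\theta(a\hat\sigma_v)=\lambda(a)\sigma_v$. For $\sigma\in H_T^*F$, this map carries multiplication by $\hat\sigma$ to multiplication by the non-equivariant class of $\sigma$. It therefore carries $M'$ to $\bar M$. So the series $\theta(\eta_w)=\bar M(\theta y_w)$ solve \eqref{e:system}.

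\smallskip\noindent\emph{Step 3: conclusion.}
For the grading $\deg q^\gamma=-K_X\cdot\gamma$, the series $y_w$ has degree $\ell(w)$. For the grading of \S\ref{s:shift}, the series $\theta y_w$ thus has degree $\ell(w)-j+K_Y\cdot\beta=\ell(w)-\nu$. By Lemma~\ref{l:rigid}, $\theta(\eta_w)=0$.

Now $\theta((I_w)_\beta)$ is the non-equivariant specialization of $z^{-\nu}\Ss_\beta M_0^F(\sigma_w)$. By Step~1, this specialization must be $O(z^{-1})$ for all $w$, and $O(z^{-2})$ when $\sigma_w=1$. The leading coefficients in Proposition~\ref{p:leading}(1) and (2) are nonzero multiples of the classes of a point and of $F_\beta$. They remain nonzero in $H^*F$. Hence $\nu\ge m-r+1$ and $\nu\ge m-c+2$, contradicting the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $G=GL_n$, with $B$ upper triangular, so that the roots of $B$ are $t_i-t_j$ for $i<j$. By \cite[Theorem~1.1 and Corollary~7.3]{ac}, the ring $QH_T^*(Fl(\CC^n))$ is the quotient of $\QQ[t,q,x]$ by the relations $e_k^q(n)=e_k(t)$, and $\sigma_w=\Sch^q_w(x,t)$ in it. Each $x_i$ is a linear combination of characters and Schubert divisors. So \eqref{e:giambelli} is equivalent to the existence of the homomorphism in Theorem~\ref{t:general}(2).

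For $u\in F_\beta$, the set $R(u)$ consists of all roots negative on $\beta$, together with an arbitrary positive system for the roots vanishing on $\beta$. The dimension of $\Omega_u$ is the number of roots of $B$ in $R(u)$. It follows that \eqref{e:general} agrees with \eqref{e:typeA}.

Suppose that $-K_Y\cdot C>m(C)$ for all rational curves $C$. By \eqref{e:m} the function $m$ is subadditive, so $\nu(\beta)\ge-K_Y\cdot\beta>m(\beta)$ for the class $\beta$ of any nonconstant genus zero stable map. The right side of \eqref{e:obstruct} is at most $m(\beta)$ when $c(\beta)\ge1$, and equals $1$ when $c(\beta)=0$. So no class is obstructing. By \eqref{e:m}, the hypothesis holds if the split bundle is Fano. This last paragraph applies equally to any $G/P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nef}]
Let $\beta\ne0$. By \eqref{e:J} and the hypothesis, $J_\beta$ is both $O(z^{-m})$ and $O(z^{-2})$. Its coefficient of $z^{-m}$ is the number $\langle\psi^{m-2}\pt\rangle^Y_\beta$ if $-K_Y\cdot\beta=m\ge2$, and is zero otherwise. Proposition~\ref{p:leading}(2) gives $I=1+O(z^{-1})$. Hence $\upsilon=1$, and $\tau$ is the coefficient of $z^{-1}$ in $I$:
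\begin{equation}\label{e:tau}
 \tau=\sum_\beta(-1)^{m-1}(m-1)!\,\langle\psi^{m-2}\pt\rangle^Y_\beta\;q^{\beta_-}\,\widehat{[F_\beta]},
\end{equation}
the sum over $\beta$ with $-K_Y\cdot\beta=m\ge2$ and $c=1$. Proposition~\ref{p:leading}(1) and (3) give $I_w=g_w\hat\sigma_w+O(z^{-1})$. So $\upsilon_w=g_w\hat\sigma_w$, and $\kappa(\sigma_w)=g_w\hat\sigma_w$ by \eqref{e:upsilon}.

If no $F_\beta$ is a divisor, then $\tau=0$, and Proposition~\ref{p:kappa} is the assertion. For complete flags with $n\ge3$, the number $c(\beta)$ in \eqref{e:typeA} is either $0$ or at least $n-1\ge2$.
\end{proof}

\begin{remark}\label{r:divisor}
The proof also covers the case where some $F_\beta$ is a divisor, as for projective bundles. With $\tau$ given by \eqref{e:tau}, the assignments $\chi\mapsto\hat\chi+\partial_\chi\tau$ and $\sigma_w\mapsto g_w[\OOmega_w]$ define a homomorphism for the product $\star_\tau$. Since $\tau$ is a divisor class, $\star_\tau$ is the small product with $q^\gamma$ replaced by $q^\gamma e^{\tau\cdot\gamma}$ in its structure constants.
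\end{remark}

\section{Further properties}\label{s:further}

For partial flags of type $\mathbf n$, the polynomials $\Sch^q_w(\sigma,t)$ of \cite{ac} are written in the Chern classes $\sigma^j_i$ of the successive kernels of the universal quotients. Expand these classes in $H_T^*F$ as $\sum_vp_v(t)\,\sigma_v$. On a flag bundle, let $\sigma_i^j$ stand for $\sum_vp_v(t)\star[\OOmega_v]$, with $p_v(t)$ evaluated using the quantum product. Applying Theorem~\ref{t:general} to \cite[Theorem~1.1]{ac} gives the following.

\begin{corollary}\label{c:partial}
Let $X=Fl(\mathbf n;E)$. If no class is obstructing, and in particular if $X$ is split and Fano, then $[\OOmega_w]=\Sch^q_w(\sigma,t)$ in $QH^*(X)$ for all $w$. For arbitrary $Y$ and $E_\bullet$, the identity holds modulo $\bb$. \qed
\end{corollary}

The Pfaffian formulas of \cite{imn} pass to bundles of maximal isotropic Grassmannians in the same way.

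The criterion can also be expressed as a vanishing of two-point invariants of $X$.

\begin{corollary}
No class is obstructing if and only if $\langle[\OOmega_w],\xi\rangle^X_\gamma=0$ for all $w$, all $\xi\in H^*X$, and all $\gamma$ such that $\beta=\pi_*\gamma$ is nonzero and $\gamma\ne\beta_w$.
\end{corollary}

\begin{proof}
The terms of \eqref{e:chevX} indexed by fiber classes always agree. For any other $\gamma$, the coefficient of $q^\gamma$ on the left pairs with $\xi$ to give $\big(D\cdot(\gamma-\beta_w)\big)\langle[\OOmega_w],\xi\rangle^X_\gamma$. So the stated vanishing is equivalent to \eqref{e:chevX}. By the proof of Theorem~\ref{t:general}, that identity holds exactly when no class is obstructing.
\end{proof}

\begin{example}
Let $Y=\PP^N$ and $E_i/E_{i-1}=\OO(a_i)$, with $n\ge3$, and put $m=\sum_{i<j}|a_i-a_j|$. If $h$ is the hyperplane class, then $J_d=\prod_{k=1}^d(h+kz)^{-N-1}$. So $\nu(d)=(N+1)d$, with leading coefficient $d!^{-N-1}$. Therefore \eqref{e:giambelli} holds if and only if either $m\le N$, or $m=N+1$ and the sequence $(a_i)$ is not weakly decreasing.

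If $m=N+1$ and $(a_i)$ is weakly decreasing, Theorem~\ref{t:nef} gives
\[
 \Sch^q_w(x,t)=[\OOmega_w]\,\sum_{d\ge0}(-1)^{md}\,\frac{\prod_{i<j}((a_i-a_j)d)!}{d!^{\,N+1}}\,Q^d
\]
for those $w$ such that $E_i\to\Qq_{n-i}$ vanishes on $\OOmega_w$ whenever $a_i>a_{i+1}$. For the other $w$ there is no correction. This accounts for Table~\ref{table}.
\end{example}

\begin{example}
The Fano condition must be imposed on the split bundle. Take $Y=\PP^1$ and $E_1=\OO(-1)\subset E=\OO^{\oplus2}$. Then $X=\PP^1\times\PP^1$ is Fano, but the class of $Y$ is obstructing, with $\nu=m=2$ and $c=1$. Indeed $x_1\star x_2+q_1=0$, while $t_1\star t_2=-h\star h\ne0$.
\end{example}

Outside the range of Theorems~\ref{t:general}(2) and~\ref{t:nef}, we do not obtain a closed formula in the small quantum ring. What remains true for every base is the congruence of Theorem~\ref{t:general}(1), together with the exact identity of Proposition~\ref{p:kappa} for the deformed product.

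\end{document}
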